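\documentclass[12pt]{amsart}

\newcommand{\Aa}{\mathcal{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\nc}{\mathbb{C}}
\newcommand{\np}{\mathbb{P}}
\newcommand{\nz}{\mathbb{Z}}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{crl}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\begin{document}

\title{Semiquantum Cohomology Without Duality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

In this paper we give a short proof of the theorem of N.~Reshetikhin,
A.~A. Voronov and A.~Weinstein \cite[Theorem 5.2]{rvw} on the
cohomology of the invertible sheaves $\Q(j)$ on a quantum projective
space at a root of unity, and of its corollary, the quantum
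Borel-Weil-Bott theorem for $\SL_\epsilon(2)$. The argument of
\cite{rvw} splits $\Q(j)$ into ordinary line bundles and quotes their
cohomology. It then identifies the top cohomology through a trace and
a pairing, which have to be invariant under the quantum group and
nondegenerate. We use none of these steps. Two facts about a single
variable take their place: the negative powers of $x$ form a basis of
$\nc[x,x^{-1}]/\nc[x]$, and quantum integers satisfy $[-s]=-[s]$. The
first gives a basis of the cohomology, and the second gives the
representation.

The proof, in Section~\ref{cohomology}, works for roots of unity of
every order and produces an explicit isomorphism. Before it we
construct the action on the sheaves, which \cite{rvw} takes for
granted. The explicit formulas also show that a dual is missing from
the printed statement of \cite[Corollary 6.1]{rvw}; see
Remark~\ref{dual}. In the independent Section~\ref{poisson} we treat
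the other theorem of that paper, on Poisson fibred algebras. The gain
there is more modest: both directions are proved at once, and the
locality hypothesis is dropped.

Computing the cohomology of projective space with monomials is the
method of J.-P.~Serre \cite{fac}, and we use it in the tensor product
form of A.~Grothendieck \cite{ega3}. For $q=1$, viewing negative
monomials as divided powers is classical. The action of a quantum
group by $q$-difference operators is found in T.~Hayashi
\cite{hayashi}, the action on quantum divided powers in N.~Hu
\cite{hu}, and the localization of such operators in V.~Lunts and
A.~Rosenberg \cite{lr}. What we add is the direct comparison of the
formulas for negative exponents with those of the dual representation.

There are several other approaches to these cohomology groups.
M.~Artin and J.~J. Zhang \cite{az} computed them as vector spaces for
regular graded algebras, using the Gorenstein property. B.~Parshall
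and J.~P. Wang \cite{pw} and H.~H. Andersen, P.~Polo and K.~Wen
\cite{apw} worked with derived functors of induction, for which they
obtained rank one formulas, vanishing theorems and duality. More
recently, K.~Kremnizer and D.~Ssevviiri \cite{ks} constructed a Cousin
complex on quantum projective space and noted that the divided power
quantum group acts on its terms. The Dolbeault methods of M.~Khalkhali
and A.~Moatadelro \cite{km} and of T.~Tanisaki \cite{tanisaki} concern
$q$ which is not a root of unity.

\section{Poisson fibred algebras}
\label{poisson}

Let $V$ be a smooth vector bundle over a manifold $X$ with a fibrewise
associative product and a unit. Put $A=C^\infty(X,V)$, and let
$Z=C^\infty(X)$ be its central subalgebra of functions. A
\emph{Poisson fibred algebra} structure on $(A,Z)$ is a bilinear
bracket $Z\times A\to A$ which restricts to a Poisson bracket on $Z$
and is a derivation in each argument. Writing $D_f=\{f,\cdot\}$, we
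define its \emph{curvature} as $\Phi(f,g)=D_{\{f,g\}}-[D_f,D_g]$.

The \emph{Atiyah algebra} $\Aa(V)$ is the vector bundle whose sections
are the linear operators $D$ on $A$ such that
$D(ga)=g\,Da+(\xi g)\,a$ for all $g\in Z$, $a\in A$ and some vector
field $\xi=\sigma(D)$. A Poisson structure on $X$ makes $T^*X$ a Lie
algebroid, with anchor $\rho(df)g=\{f,g\}$ and $[df,dg]=d\{f,g\}$. A
\emph{$T^*X$-connection} is a bundle map $\nabla:T^*X\to\Aa(V)$ with
$\sigma\nabla=\rho$. Its curvature is
$\Phi_\nabla(\omega,\varphi)=\nabla_{[\omega,\varphi]}
-[\nabla_\omega,\nabla_\varphi]$.

\begin{thm}[cf.\ {\cite[Theorem 1.1]{rvw}}]
The formula $\{f,a\}=\nabla_{df}a$ is a bijection between Poisson
fibred algebra structures on $(A,Z)$ and pairs consisting of a Poisson
structure on $X$ and a $T^*X$-connection acting by derivations of $A$.
Under this bijection $\Phi(f,g)=\Phi_\nabla(df,dg)$.
\end{thm}

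\begin{proof}
Fix the Poisson bracket on $Z$. A derivation of $A$ restricts to a
vector field $\xi$ on $Z$ exactly when it is a section of $\Aa(V)$
with symbol $\xi$. Thus a Poisson fibred structure is a linear map
$f\mapsto D_f$ from $Z$ to the sections of $\Aa(V)$ such that
\[
D_{fg}=fD_g+gD_f,\qquad \sigma(D_f)=\rho(df),\qquad
D_f\in\operatorname{Der}(A).
\]
The first condition says that $f\mapsto D_f(x)$ is a tangent vector at
$x$ with coefficients in the fibre $\Aa(V)_x$. In other words,
$D_f=\nabla_{df}$ for a unique bundle map $\nabla$, which is smooth
because the $D_f$ are. The other two conditions are pointwise linear
in $df$, so they hold for all $df$ if and only if they hold for all
1-forms. The curvatures agree because $[df,dg]=d\{f,g\}$.
\end{proof}

\section{Quantum projective spaces}

\subsection{The space $\np^n_\epsilon$}

Let $n\ge1$ and $\epsilon^l=1$. Consider the algebra $R$ generated over
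$\nc$ by $X_0^{\pm1},\dots,X_n^{\pm1}$, with relations
$X_kX_i=\epsilon X_iX_k$ for $i<k$. (Our variables are numbered in the
order opposite to that of \cite{rvw}.) The monomials
$X^a=X_0^{a_0}\cdots X_n^{a_n}$, $a\in\nz^{n+1}$, form a basis of $R$,
graded by $|a|=\sum a_k$. Those with $a\ge0$ span a subalgebra
$S=\bigoplus S_j$, which contains the central subalgebra
$Z=\nc[X_0^l,\dots,X_n^l]$. If $e_0,\dots,e_n$ is the standard basis
of $\nz^{n+1}$, then $X_k^lX^a=X^{a+le_k}$.

The \emph{quantum projective space} is $X=\Proj Z=\np^n$, ringed with
the sheaf $\Q$ associated with $S$. The sheaf $\Q(j)$ is associated
with the shifted module $S(j)$. For a nonempty set
$I\subset\{0,\dots,n\}$, let $W_I$ be the affine open set where
$X_i^l\ne0$ for all $i\in I$. By definition,
\begin{equation}
\label{sections}
\Gamma(W_I,\Q(j))=\operatorname{span}
\{X^a \mid |a|=j,\ a_k\ge0 \text{ for } k\notin I\}.
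\end{equation}

\subsection{The action of the quantum group}

For $s\in\nz$ and $r\ge0$, the expressions
\[
[s]=\frac{q^s-q^{-s}}{q-q^{-1}},\qquad
\qb{s}{r}=\frac{[s][s-1]\cdots[s-r+1]}{[r]!}
\]
are Laurent polynomials in $q$. Let $U$ be the specialization at
$q=\epsilon$ of Lusztig's form of $U_q(\mathfrak{sl}_{n+1})$
\cite{lusztig}. This form is generated over $\nz[q,q^{-1}]$ by
$K_i^{\pm1}$ and the divided powers $E_i^{(r)}=E_i^r/[r]!$,
$F_i^{(r)}=F_i^r/[r]!$, for $1\le i\le n$. We take
\[
\Delta E_i=1\otimes E_i+E_i\otimes K_i,\qquad
\Delta F_i=K_i^{-1}\otimes F_i+F_i\otimes1,
\]
so that the antipode $\gamma$ sends $E_i$, $F_i$, $K_i$ to
$-E_iK_i^{-1}$, $-K_iF_i$, $K_i^{-1}$.

A representation of $\SL_\epsilon(n+1)$ is a comodule over its
function algebra. We use the standard dictionary
\cite{apw,du,takeuchi}: the Hopf pairing with $U$ turns comodules into
$U$-modules, compatibly with duals, and every $U$-linear map between
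comodules is a map of comodules.

Put $\alpha_i=e_{i-1}-e_i$. The natural action on $S$ is
\begin{equation}
\label{action}
\begin{gathered}
E_iX^a=[a_i]\,X^{a+\alpha_i},\qquad
F_iX^a=[a_{i-1}]\,X^{a-\alpha_i},\\
K_iX^a=q^{a_{i-1}-a_i}X^a.
\end{gathered}
\end{equation}
This is the standard representation when $|a|=1$, and the other cases
follow from the Leibniz rule given by $\Delta$; cf.\
\cite[Chapter VII]{kassel}. Consequently
\begin{equation}
\label{divided}
E_i^{(r)}X^a=\qb{a_i}{r}X^{a+r\alpha_i},\qquad
F_i^{(r)}X^a=\qb{a_{i-1}}{r}X^{a-r\alpha_i}.
\end{equation}

Recall that an endomorphism of a $Z$-module is a \emph{differential
operator} if all its sufficiently long iterated commutators with the
generators of $Z$ vanish. Such an operator extends uniquely to a
differential operator on each localization \cite[\S16.8]{ega4}.

\begin{lm}
\label{sheaves}
The algebra $U$ acts on $S$ by differential operators, and hence it
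acts on the sheaves $\Q(j)$. On the sections \eqref{sections} the
action is still given by \eqref{action} and \eqref{divided}.
\end{lm}

\begin{proof}
By uniqueness of the extension, it suffices to see that these formulas
define differential operators on all of $R$. The $K_i$ are $Z$-linear.
Taking a commutator with $X_k^l$ either kills an operator in
\eqref{divided} or replaces its coefficient $f(s)=\qb{s}{r}$ with
$f(s+l)-f(s)$. Set
$P_s(t)=\sum_r\epsilon^{r(s-1)}\qb{s}{r}t^r$. The $q$-Pascal rule
reads $P_{s+1}=(1+\epsilon^{2s}t)P_s$, and $P_0=1$, so that
\begin{equation}
\label{period}
P_{s+l}=P_lP_s\qquad\text{for all } s\in\nz.
\end{equation}
Taking the difference $r+1$ times therefore multiplies $P_s$ by
$(P_l-1)^{r+1}$, which is divisible by $t^{r+1}$. As
$\epsilon^{r(s-1)}$ has period $l$ in $s$, these $r+1$ differences
kill $f$.
\end{proof}

\begin{rem}
In \cite{rvw} the action on the sheaves is called a coaction. Since
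the group moves open sets, this must be understood either
infinitesimally, as above, or, for $\epsilon$ primitive of odd order
$l$, as a map of sheaves on $X\times\SL(n+1)$. The two give the same
representation in cohomology. Indeed, restricting the latter map to a
large enough infinitesimal neighborhood of $X\times\{1\}$ and pairing
it with $u\in U$ gives a differential operator which extends the
action of $u$ on $S$, and there is only one such operator.
\end{rem}

\subsection{Cohomology of the sheaves $\Q(j)$}
\label{cohomology}

\begin{thm}[{\cite[Theorem 5.2]{rvw}}]
\label{coh}
As representations of $\SL_\epsilon(n+1)$,
\[
H^p(X,\Q(j))\cong
\begin{cases}
S_j & \text{if $p=0$ and $j\ge0$,}\\
(S_{-n-1-j})^* & \text{if $p=n$ and $j\le-n-1$,}\\
0 & \text{otherwise.}
\end{cases}
\]
\end{thm}

The representations $S_m$ and $(S_m)^*$ are the ones denoted by
$S^m(V^*)$ and $S^m(V)$ in \cite{rvw}.

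\begin{proof}
The \v Cech complex of the affine covering by the $W_{\{k\}}$ computes
the cohomology together with the action of $U$. Sum these complexes
over $j$ and put $S$ in front. By \eqref{sections}, the resulting
complex of vector spaces is
\[
\bigotimes_{k=0}^n\bigl(\nc[X_k]\hookrightarrow\nc[X_k,X_k^{-1}]\bigr).
\]
The only cohomology of each factor is its cokernel, so the product is
exact except at its last term $R$. Thus $\bigoplus_jH^0=S$, the
intermediate groups vanish, and $\bigoplus_jH^n$ is the quotient of
$R$ by the span of the monomials having a nonnegative exponent. This
quotient has the basis
\[
Y_b=X_0^{-1-b_0}\cdots X_n^{-1-b_n},\qquad b\ge0,\qquad
\deg Y_b=-n-1-|b|.
\]

Let $\varphi_b$ be the basis of $\bigoplus_m(S_m)^*$ dual to the
monomials $X^b$, and set $Y_b=\varphi_b=0$ if $b$ has a negative
entry. We compare the two bases over $\nz[q,q^{-1}]$. Fix $i$, and
write $\alpha=\alpha_i$ and $\mu=b_{i-1}-b_i$. Formulas
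\eqref{action} give the left column below by $[-s]=-[s]$, and the
right column by $u\varphi=\varphi\circ\gamma(u)$:
\begin{align*}
E_iY_b&=-[b_i+1]\,Y_{b-\alpha},&
E_i\varphi_b&=-q^{2-\mu}[b_i+1]\,\varphi_{b-\alpha},\\
F_iY_b&=-[b_{i-1}+1]\,Y_{b+\alpha},&
F_i\varphi_b&=-q^{\mu}[b_{i-1}+1]\,\varphi_{b+\alpha},\\
K_iY_b&=q^{-\mu}Y_b,&
K_i\varphi_b&=q^{-\mu}\varphi_b.
\end{align*}
The integer $c(b)=\sum_k\bigl(\binom{b_k}{2}+kb_k\bigr)$ satisfies
$c(b-\alpha)=c(b)+2-\mu$ and $c(b+\alpha)=c(b)+\mu$. Hence the
isomorphism
\[
Y_b\mapsto q^{c(b)}\varphi_b
\]
commutes with $E_i$, $F_i$ and $K_i$. Both modules are free over
$\nz[q,q^{-1}]$, so it commutes with the divided powers as well. Now
put $q=\epsilon$.
\end{proof}

\section{The Borel-Weil-Bott theorem}

Let $n=1$, let $\epsilon$ be a primitive root of unity of odd order
$l$, and let $B$ be the Borel subgroup of $G=\SL_\epsilon(2)$. We need
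two standard facts about induction, see \cite{pw,donkin}: for
$\lambda\ge0$ one has $\ind_B^G\lambda\cong S_\lambda$, and every
irreducible representation of $G$ embeds in one of these modules.

\begin{crl}[cf.\ {\cite[Corollary 6.1]{rvw}}]
\label{BWB}
\leavevmode
\begin{enumerate}
\item The nonzero cohomology groups of the sheaves $\Q(\lambda)$ are
\begin{align*}
H^0(X,\Q(\lambda))&\cong\ind_B^G\lambda &&\text{for }\lambda\ge0,\\
H^1(X,\Q(\lambda))&\cong\bigl(\ind_B^G(-2-\lambda)\bigr)^*
&&\text{for }\lambda\le-2.
\end{align*}
\item The irreducible representations of $G$ are the images
$L(\lambda)$ of the products
\[
H^0(X,\Q(\lambda_0))\otimes H^0(X,\OO(\lambda_1))\to
H^0(X,\Q(\lambda)),
\]
where $\lambda=\lambda_0+l\lambda_1$, $0\le\lambda_0<l$ and
$\lambda_1\ge0$. In particular, $L(\lambda_0)=H^0(X,\Q(\lambda_0))$
and $L(l\lambda_1)=H^0(X,\OO(\lambda_1))$.
\end{enumerate}
\end{crl}

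\begin{proof}
The first part is Theorem~\ref{coh}. For the second, take a nonzero
element of $S_\lambda$, and let $r$ be the largest exponent of $X_1$
in it. By \eqref{divided}, $E_1^{(r)}$ sends this element to a nonzero
multiple of the highest weight vector $X_0^\lambda$. So $S_\lambda$
has a unique irreducible submodule, spanned by the vectors
\[
F_1^{(r)}X_0^\lambda=\qb{\lambda}{r}X_0^{\lambda-r}X_1^r.
\]
Since $\epsilon^2$ is primitive and $l$ is odd, $P_l=1+t^l$, and
\eqref{period} gives $P_\lambda=P_{\lambda_0}(1+t^l)^{\lambda_1}$. The
polynomial $P_{\lambda_0}$ has degree $\lambda_0<l$, and none of its
$\lambda_0+1$ coefficients vanishes. Therefore $\qb{\lambda}{r}\ne0$
exactly when $r=r_0+lr_1$ with $0\le r_0\le\lambda_0$ and
$0\le r_1\le\lambda_1$. The corresponding monomials
\[
X_0^{\lambda_0-r_0}X_1^{r_0}\cdot
(X_0^l)^{\lambda_1-r_1}(X_1^l)^{r_1}
\]
span the image of the product.
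\end{proof}

\begin{rem}
\label{dual}
In \cite[Corollary 6.1]{rvw} the group $H^1$ is given as
$\ind_B^G m$, where $m=-2-\lambda$, without the dual. The dual is
needed in general. The module $H^1$ is generated by its vector of
weight $m$, because
\[
F_1^{(r)}X_0^{-1}X_1^{-1-m}=(-1)^rX_0^{-1-r}X_1^{-1-m+r},
\]
whereas the vector of weight $m$ in $S_m$ generates only $L(m)$. Thus
the two are isomorphic only if $S_m$ is irreducible. In that case they
are isomorphic, being irreducible with the same highest weight. By the
proof above, this happens precisely when $m<l$ or
$m\equiv-1\pmod l$. For $l>1$ the printed formula first fails at
$m=l$.
\end{rem}

\end{document}
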